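\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\A{{\mathcal A}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Hom{{\mathrm{Hom}}}
\def\tr{{\mathrm{tr}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{One link computation and the congruence property of completely rational nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.~Xu's theorem that Rehren's $S,T$ matrices of a completely rational net define a representation of $SL_2(\Z/N)$, where $N$ is the order of $T$, together with his description of the kernel and of the Galois action. We evaluate one three-component link in two ways, and the rest is matrix algebra. The proof applies to every modular category.
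MSC: 81R15, 18M20, 20H05.
\end{abstract}

\section{Introduction}

Let $\A$ be a completely rational net. Its $S,T$ matrices, defined by K.-H.~Rehren (cf.\ \cite{R}), give a representation of $SL_2(\Z)$. F.~Xu proved in \cite{X} that the kernel is a congruence subgroup whose level is the order $N$ of $T$, and he determined the Galois action on the representation. His proof carries out the method of P.~Bantay (cf.\ \cite{B2}) for nets, and depends on computing $S$ matrices of cyclic permutation orbifolds. Before that, A.~Coste and T.~Gannon had settled the case of odd $N$ and had reduced the general case to a few relations (cf.\ \cite{CG2}).

The theorem is now known for all modular categories, by an argument in three stages. S.-H.~Ng and P.~Schauenburg (cf.\ \cite{NS}), extending work of Y.~Sommerh\"auser and Y.~Zhu (cf.\ \cite{SZ}), obtain the projective statement from the $SL_2(\Z)$-equivariance of a two-parameter family of indicators on the Drinfeld center. C.~Dong, X.~Lin and S.-H.~Ng (cf.\ \cite{DLN}) pass to the linear statement through Beyl's computation of the Schur multiplier of $SL_2(\Z/N)$ (cf.\ \cite{Be}). They then return to the indicators to find the Galois action.

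In this paper we prove Xu's theorem (cf.\ Th.~\ref{main}) and the arithmetic statements which accompany it (cf.\ Th.~\ref{galois} and Th.~\ref{arith}). These cover Th.~4.3, 4.5, 4.8 and 4.9 of \cite{X}. We use no orbifolds, Drinfeld center, equivariance theorem or Schur multiplier. The computations with solitons in \S3 of \cite{X} are not needed, and we do not reprove them.

The main point is an exchange relation (cf.\ Prop.~\ref{exchange}). It lifts the identity
\[
\mat1{-k}01\mat u001\mat10m1=\mat10m1\mat100u\mat1{-k}01,\qquad u=1+km,
\]
with Galois automorphisms in place of the diagonal matrices. It holds because the automorphism $\zeta\mapsto\zeta^{1+km}$ multiplies all $m$-th roots of a root of unity $\omega$ by the same number $\omega^k$. Special values of $k,m$ give the Galois action on $T$ and split the representation over the primes dividing $N$. The Bruhat decomposition then finishes the proof.

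Several ingredients are borrowed. Lemma~\ref{rotation} is in substance the indicator formula in \S5 of \cite{NS}, which for $m=2$ goes back to \cite{B1}. We prove it directly, by a picture familiar from the theory of torus knots (cf.\ \cite{RJ}). Galois conjugation of traces of rotations is used in \cite{SZ}, \cite{NS} and \cite{BJT}, and the two semilinear actions of \S3.2 occur in \cite{SZ}. The closest precursor is Th.~4 of \cite{CG2}, where the case $m=2$ yields the Galois action of $2$ when $N$ is odd; the importance of Cor.~\ref{split} was also recognized there. The matrix identity above is the one behind the Dennis--Stein symbols (cf.\ \cite{DS}), and Lemma~\ref{bruhat} is classical (cf.\ \cite{St}, \cite{Co}). To our knowledge Prop.~\ref{exchange}, as a starting point, and the deduction of the theorem from it are new.

In \S2 we list the standard facts that we assume. In \S3 we evaluate the link and derive the exchange relation. In \S4 we prove the theorems.

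\section{Completely rational nets and their $S,T$ matrices}

\subsection{Rehren's matrices}

A local conformal net is \emph{completely rational} if it is split, strongly additive and of finite $\mu$-index. By \cite{KLM} its finite index representations form a unitary modular tensor category. Let $\mathcal P$ be the finite set of irreducible sectors. We write $1$ for the vacuum, $\bar\lambda$ for the conjugate of $\lambda$, $d(\lambda)$ for its dimension and $N_{\lambda\mu}^\nu$ for the fusion coefficients. The twist $\theta$ of the category acts on $\lambda$ by the univalence $\omega_\lambda$, and $\omega_1=1$. Put
\[
Y_{\lambda\mu}=\sum_\nu N_{\lambda\mu}^\nu\frac{\omega_\lambda\omega_\mu}{\omega_\nu}d(\nu),\qquad
g=\sum_\lambda d(\lambda)^2\omega_\lambda^{-1}=|g|\,e^{-2\pi ic_0/8},
\]
for any admissible choice of $c_0\in\mathbb R$. Rehren's matrices are
\[
S=|g|^{-1}Y,\qquad T=e^{-2\pi ic_0/24}\,\mathrm{Diag}(\omega_\lambda).
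\]
We assume the following facts (cf.\ \cite{R}, \S3.1 of \cite{BK}).

\begin{itemize}
\item[{\bf A.}] $S$ is symmetric and $S_{1\lambda}=d(\lambda)/|g|\ne0$. The matrix $S^2=(\delta_{\lambda\bar\mu})$ commutes with $T$, and $STS=T^{-1}ST^{-1}$. Hence $\mat0{-1}10\mapsto S$, $\mat1101\mapsto T$ defines a representation $\rho$ of $SL_2(\Z)$, the \emph{modular representation}.
\item[{\bf B.}] (Verlinde's formula.) Let $N_\nu$ be the integer matrix with $(\kappa,\lambda)$ entry $N_{\kappa\nu}^\lambda$. Then $D_\nu:=SN_\nu S^{-1}$ is diagonal, with entries $Y_{\nu\bar\lambda}/d(\lambda)$. As $Y$ is invertible, the $D_\nu$ span the diagonal matrices.
\item[{\bf C.}] (Vafa's theorem, cf.\ Th.~3.1.19 of \cite{BK}.) $T$ has finite order.
\end{itemize}

Throughout, $N$ is the order of $T$, $R=\Z/N$ and $K=\Q(e^{2\pi i/N})$. Since $\omega_1=1$, we have $\omega_\lambda^N=1$ for all $\lambda$. For $u\in R^\times$, $\sigma_u$ is the automorphism of $K$ which raises $N$-th roots of unity to the power $u$. For $a\in R$ put
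\[
x(a)=T^a=\rho\mat1a01,\qquad y(a)=ST^{-a}S^{-1}=\rho\mat10a1 .
\]
Multiplying matrices in $SL_2(\Z)$ gives
\begin{equation}\label{sl2}
S=y(1)x(-1)y(1),\qquad S^{-1}=x(1)y(-1)x(1),\qquad (Sy(1))^3=1 .
\end{equation}

\subsection{Link invariants}

We use the Reshetikhin--Turaev functor of a ribbon category (cf.\ Th.~I.2.5 of \cite{Tu}). It assigns an isotopy invariant to framed oriented links in $S^3$ colored by objects. A colored framed braid gives an endomorphism $\beta$ of the product $U$ of its colors, and its closure gives the categorical trace of $\beta$. The positive full twist gives $\theta_U$. The zero-framed positive Hopf link colored by $\kappa,\lambda$ has the value $Y_{\kappa\bar\lambda}=|g|(S^{-1})_{\kappa\lambda}$.

Decomposing $U$ into irreducibles, we see that the closure of $\beta$ together with its braid axis, zero-framed and colored by $\kappa$, has the value
\begin{equation}\label{axis}
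|g|\sum_\lambda (S^{-1})_{\kappa\lambda}\,\tr\bigl(\beta\mid\Hom(\lambda,U)\bigr).
\end{equation}
Here $\tr$ is the ordinary trace of composition with $\beta$.

\subsection{The Galois action on $S$}

The next lemma is due to \cite{BG} and \cite{CG1}. Field automorphisms act on matrices entrywise.

\begin{lemma}\label{G}
Let $\sigma$ be an automorphism of a field containing the entries of $S$. Then $\sigma(S)=SG_\sigma=G_\sigma^{-1}S$ for a signed permutation matrix $G_\sigma$, and $\sigma\mapsto G_\sigma$ is a homomorphism.
\end{lemma}

\begin{proof}
Put $H=\sigma(S)S^{-1}$. By {\bf B}, $HD_\nu H^{-1}=\sigma(D_\nu)$. So $H$ normalizes the diagonal matrices, and is monomial. By symmetry $\sigma(S)=HS=SH^t$, and therefore $S^2=\sigma(S)^2=SH^tHS$. Thus $H^tH=1$, and $G_\sigma=H^t$ is a signed permutation matrix. It is fixed by all automorphisms, which gives multiplicativity.
\end{proof}

\section{Rotations and the exchange relation}

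\subsection{A link with two axes}

\begin{lemma}\label{rotation}
For $m\ge1$, the $(\lambda,\mu)$ entry of $y(m)D_\nu y(-m)$ is a (possibly empty) sum of $m$-th roots of $\omega_\lambda/\omega_\mu$.
\end{lemma}

\begin{proof}
In the sphere $|z_1|^2+|z_2|^2=2$ of $\mathbb C^2$ consider the circles
\[
L_1=\{z_2=0\},\qquad L_2=\{z_1=0\},\qquad L_3=\{(e^{im\varphi},e^{i\varphi}):\varphi\in\mathbb R\},
\]
oriented by increasing argument and colored by $\mu,\kappa,\nu$ respectively. The first two form a positive Hopf link, and we give them the zero framing. We frame $L_3$ by the normal to the torus $|z_1|=|z_2|$.

The complement of $L_2$ is filled by the discs $\arg z_1=\mathrm{const}$, with coordinate $z_2$. Each disc meets $L_1$ at its center, and meets $L_3$ in $m$ equally spaced, radially framed points of the unit circle. When $\arg z_1$ increases by $2\pi$, these points turn through $2\pi/m$. So $L_1\cup L_3$ is the closure, with axis $L_2$, of a framed braid $\beta$ on $\mu\nu^m$. The braid $\beta^m$ turns everything through $2\pi$ except the framing of the central strand. Hence $\beta^m=\omega_\mu^{-1}\theta_{\mu\nu^m}$, which acts on $\Hom(\lambda,\mu\nu^m)$ as the scalar $\omega_\lambda/\omega_\mu$. It follows that
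\[
W_{\lambda\mu}:=\tr\bigl(\beta\mid\Hom(\lambda,\mu\nu^m)\bigr)
\]
is a sum of $m$-th roots of $\omega_\lambda/\omega_\mu$. By \eqref{axis} the link has the value $|g|(S^{-1}W)_{\kappa\mu}$.

Now interchange $z_1$ and $z_2$, which is a rotation of the sphere. This exhibits $L_2\cup L_3$ as the closure, with axis $L_1$, of a braid on two strands, in which a radially framed $\nu$ strand goes $m$ times around a central $\kappa$ strand. That braid is $(\omega_\kappa^{-1}\theta_{\kappa\nu})^m$. By \eqref{axis} the value of the link is also
\[
|g|\sum_\lambda N_{\kappa\nu}^\lambda\,(\omega_\lambda/\omega_\kappa)^m\,(S^{-1})_{\lambda\mu}
=|g|\,(T^{-m}N_\nu T^mS^{-1})_{\kappa\mu}.
\]
Therefore $W=ST^{-m}N_\nu T^mS^{-1}=y(m)D_\nu y(-m)$.
\end{proof}

\begin{corollary}\label{field}
The entries of $S$ lie in $K$.
\end{corollary}

\begin{proof}
Take $m=N$, so that $y(m)=1$. The lemma shows that all $Y_{\nu\bar\lambda}/d(\lambda)$ lie in $K$. The case $\lambda=1$ gives $d(\nu)\in K$, so $Y$ has entries in $K$. Finally $YTY=|g|\,T^{-1}YT^{-1}$ gives $|g|\in K$.
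\end{proof}

\subsection{The exchange relation}

For $u\in R^\times$ write $G_u=G_{\sigma_u}$. Let $A_u$ be the semilinear operator on $K^{\mathcal P}$ which applies $\sigma_u$ to every coordinate, so that $A_uMA_u^{-1}=\sigma_u(M)$ for a matrix $M$. Put
\[
B_u=SA_uS^{-1}=G_uA_u .
\]
The $A_u$ and $B_u$ are multiplicative in $u$ and all commute with one another. The operator $B_u$ commutes with $D_\nu$, because $A_u$ commutes with $N_\nu$. We also have
\begin{equation}\label{easy}
A_ux(a)=x(ua)A_u,\qquad B_uy(a)=y(ua)B_u .
\end{equation}
Since $S^2$ is an integer matrix commuting with $T$, conjugation by $S$ makes the interchanges
\begin{equation}\label{swap}
A_u\longleftrightarrow B_u,\qquad x(a)\longleftrightarrow y(-a).
\end{equation}

\begin{proposition}\label{exchange}
Let $k,m\in R$ be such that $u=1+km$ is a unit. Then there is a scalar $\eta(k,m)\in K^\times$ with
\begin{equation}\label{ex}
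x(-k)\,A_u\,y(m)=y(m)\,B_u\,x(-k)\,\eta(k,m).
\end{equation}
Moreover $\eta(k,m)\,\eta(m,k)=1$.
\end{proposition}

\begin{proof}
Represent $k,m$ by positive integers. Then $1+km$ is coprime to $mN$, so raising $mN$-th roots of unity to the power $1+km$ defines an extension of $\sigma_u$. This extension multiplies every $m$-th root of $\omega_\lambda/\omega_\mu$ by $(\omega_\lambda/\omega_\mu)^k$. By Lemma~\ref{rotation}, the matrix $W=y(m)D_\nu y(-m)$ thus satisfies $\sigma_u(W)=T^kWT^{-k}$. In other words, $W$ commutes with $x(-k)A_u$. Put
\[
P(k,m)=x(-k)A_uy(m),\qquad Q(k,m)=y(m)B_ux(-k).
\]
Both operators conjugate $D_\nu$ to $W$. So the linear operator $\Delta(k,m)=Q(k,m)^{-1}P(k,m)$ commutes with every $D_\nu$, and is a diagonal matrix.

By \eqref{swap}, conjugation by $S$ takes $P(k,m)$ to $Q(m,k)$ and $Q(k,m)$ to $P(m,k)$. Hence
\[
S\,\Delta(k,m)=\Delta(m,k)^{-1}S .
\]
Compare the vacuum rows of the two sides. As no $S_{1\lambda}$ vanishes, every diagonal entry of $\Delta(k,m)$ equals $\Delta(m,k)_{11}^{-1}$. This proves both assertions.
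\end{proof}

\begin{corollary}\label{split}
Let $e\in R$ be an idempotent and $f=1-e$. Then $x(e)$ and $y(e)$ both commute with $x(f)$ and $y(f)$.
\end{corollary}

\begin{proof}
Take $(k,m)=(e,f)$, so that $u=1$. By \eqref{ex} the commutator of $x(e)$ and $y(f)$ is a scalar. The orders of these two matrices divide the coprime numbers $|eR|$ and $|fR|$, so the scalar is $1$. The same applies with $e$ and $f$ interchanged.
\end{proof}

\section{Arithmetic of the modular representation}

\subsection{The Galois action on $T$}

\begin{theorem}\label{galois}
For all $u\in R^\times$ and $a\in R$,
\[
G_u^{-1}TG_u=T^{u^2},\qquad \sigma_u(y(a))=y(u^{-1}a).
\]
\end{theorem}

\begin{proof}
Put $Z_u=A_uB_u=G_uA_{u^2}$. It is multiplicative in $u$ and commutes with $S$ by \eqref{swap}. It suffices to prove that $Z_u$ commutes with $y(1)$. Indeed it then commutes with $T$, which is the first formula, and the second follows from $A_u=Z_uB_u^{-1}$ and \eqref{easy}.

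Take $(k,m)=(1,u-1)$ in \eqref{ex} and write $\eta=\eta(1,u-1)$. Multiply by $x(1)$ on the left and by $y(1)$ on the right. Using $y(u)B_u=B_uy(1)$, \eqref{sl2} and \eqref{swap}, we get
\begin{align*}
A_uy(u)&=x(1)y(-1)\,B_u\,y(1)x(-1)y(1)\,\eta\\
&=y(1)S^{-1}B_uS\,\eta=y(1)A_u\,\eta .
\end{align*}
Multiplying by $B_u$ on the right gives
\begin{equation}\label{chi}
Z_uy(1)Z_u^{-1}=\chi(u)\,y(1),\qquad\text{where }\chi(u)=\sigma_u(\eta(1,u-1)).
\end{equation}
Conjugating $(Sy(1))^3=1$ by $Z_u$ shows that $\chi(u)^3=1$. If $3\nmid N$, then $K$ contains no primitive cube root of unity, and we are done.

Otherwise write $N=3^nN'$ with $3\nmid N'$. Let $e$ be the idempotent which is $1$ modulo $3^n$ and $0$ modulo $N'$, and let $f=1-e$. The units $u$ with $\chi(u)=1$ form a subgroup. Since $2$ is a primitive root modulo $3^n$, it is enough to treat two cases.

\emph{Case 1: $eu=e$.} Apply \eqref{ex} with $(k,m)=(f,u-1)$, for which $1+km=u$. The matrix $y(e)$ commutes with $x(-f)$ by Cor.~\ref{split}, with $B_u$ by \eqref{easy}, and with $y(u-1)$. So it commutes with the remaining factor $A_u$, and hence with $Z_u$. By \eqref{chi}, $\chi(u)^e=1$. As $e\equiv1\pmod3$, we get $\chi(u)=1$.

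\emph{Case 2: $u=1+e$.} Apply \eqref{ex} with $(k,m)=(e,e)$ and multiply by $x(-f)$ on the right. This matrix commutes with $y(e)$ by Cor.~\ref{split} and with $A_u$ by \eqref{easy}. So the result is \eqref{ex} for $(k,m)=(1,e)$, and $\eta(1,e)=\eta(e,e)$. But $\eta(e,e)^2=1$ by Prop.~\ref{exchange}. Thus $\chi(u)^2=\chi(u)^3=1$, and $\chi(u)=1$.
\end{proof}

Applying $\sigma_u$ to $S^{-1}=x(1)y(-1)x(1)$ now gives
\begin{equation}\label{w}
x(u)\,y(-u^{-1})\,x(u)=G_u^{-1}S^{-1}.
\end{equation}

The next theorem is not needed in \S4.2. Its short deductions from Th.~\ref{galois} are those of \cite{CG2}, \cite{B2} and \cite{X}, and we include them for completeness. The \emph{conductor} of $\A$ is the least multiple $M$ of $N$ such that $\rho$ is defined over $\Q(e^{2\pi i/M})$.

\begin{theorem}\label{arith}
Let $N_0$ be the order of $\mathrm{Diag}(\omega_\lambda)$. Then:
\begin{enumerate}
\item[(1)] $G_u=S^{-1}T^uST^{u^{-1}}ST^u$ for $u\in R^\times$;
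\item[(2)] the entries of the matrices $\rho(\gamma)$ generate $K$, and the conductor is $N$;
\item[(3)] $n=N/N_0$ divides $12$, and $\gcd(n,N_0)\le2$;
\item[(4)] $N_0c_0$ and $N_0c_\A$ are even integers, where $c_\A$ is the central charge;
\item[(5)] $N$ divides a number which depends only on $r=|\mathcal P|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad (1): Multiply \eqref{w} by $S^2$ and use $G_u^{-1}S=SG_u$.

Ad (2): Use Cor.~\ref{field}, and note that the entries of $T$ already generate $K$.

Ad (3): $T^{N_0}$ is a scalar $\xi$ of order $n$. By Th.~\ref{galois}, $u^2\equiv1\pmod n$ for all units $u$, so $n\mid24$. If $u=1+jN_0$ has inverse $1+j'N_0$, then (1) gives $G_u=\xi^{2j+j'}$, and this scalar must be $\pm1$. For $j=6$ we have $j'\equiv-6u\pmod n$, so $\xi^{12(2-u)}=1$ with $2-u$ odd. Hence $n\mid12$. For $j=n/\gcd(n,N_0)$ we may take $j'=-j$, so $\xi^j=\pm1$. Hence $\gcd(n,N_0)\le2$.

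Ad (4): By (3), $T_{11}^{12N_0}=1$, which says that $N_0c_0\in2\Z$. By Lemma~9.7 of \cite{KLX}, $c_\A-c_0\in4\Z$.

Ad (5): $G_u^{r!}$ is diagonal, so Th.~\ref{galois} shows that the exponent of $R^\times$ divides $2\cdot r!$. Only finitely many $N$ have this property.
\end{proof}

\subsection{The congruence property}

\begin{lemma}\label{bruhat}
Let $q$ be a prime power, $\Lambda=\Z/q$, and $\Gamma$ a group. Let $x,y:\Lambda\to\Gamma$ and $h:\Lambda^\times\to\Gamma$ be homomorphisms, and put $w=x(1)y(-1)x(1)$. Suppose that for all $a\in\Lambda$ and $u\in\Lambda^\times$:
\begin{enumerate}
\item[(a)] $h(u)x(a)h(u)^{-1}=x(u^2a)$;
\item[(b)] $wx(a)w^{-1}=y(-a)$;
\item[(c)] $x(u)y(-u^{-1})x(u)=h(u)w$.
\end{enumerate}
Then some homomorphism $SL_2(\Lambda)\to\Gamma$ sends $\mat1a01$ to $x(a)$ and $\mat10a1$ to $y(a)$.
\end{lemma}

\begin{proof}
The matrices $\mat1a01$, $\mat10a1$, $\mat u00{u^{-1}}$ satisfy (a)--(c) and generate $SL_2(\Lambda)$. Pair them with $x(a),y(a),h(u)$, and replace $\Gamma$ by the subgroup of $\Gamma\times SL_2(\Lambda)$ which the pairs generate. We must show that the projection of this group onto $SL_2(\Lambda)$ is injective.

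Let $U,V,H$ be the images of $x,y,h$. By (a), $B=UH$ is a subgroup. By (c), $(h(u)w)^{-1}=h(-u)w$. This gives $w^2=h(-1)$ and then $wh(u)w^{-1}=h(u)^{-1}$. By (a) and (b), conjugation by $w$ interchanges $U$ and $V$. So the set
\[
\Omega=VB\cup UwB
\]
satisfies $w\Omega\subset\Omega$.

We claim that also $x(1)\Omega\subset\Omega$. Only the elements $x(1)y(b)$ need checking. If $b$ is a unit, then (c) with $u=-b^{-1}$ gives $y(b)\in UwB$, so $x(1)y(b)\in UwB$. If $b$ is not a unit, then $b+1$ is a unit. Since $x(1)y(-1)=wx(-1)=y(1)w$, we get
\[
x(1)y(b)=y(1)\,w\,y(b+1)\in y(1)\,wUwB=VB .
\]

The elements $w$ and $x(1)$ have finite order and generate the group, so $\Omega$ is the whole group. An element of $UwB$ projects to a matrix whose lower left entry is a unit. An element $y(b)x(a)h(u)$ of $VB$ projects to the identity only if $b=a=0$ and $u=1$. So the projection is injective.
\end{proof}

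Let $\Gamma(N)$ be the kernel of the reduction map from $SL_2(\Z)$ to $SL_2(R)$. Let $\Gamma_1(N)$ be the group of matrices which reduce to some $\mat1b01$.

\begin{theorem}\label{main}
Let $\A$ be a completely rational net, $\rho$ its modular representation, $\mathcal K$ the kernel of $\rho$, and $N$ the order of $T$. Then:
\begin{enumerate}
\item[(1)] $\rho$ factors through a representation $D$ of $SL_2(\Z/N)$ over $K$, and $\mathcal K\cap\Gamma_1(N)=\Gamma(N)$. In particular $\mathcal K$ is a congruence subgroup of level $N$;
\item[(2)] for $u$ coprime to $N$ we have $\sigma_u\circ D=D\circ\tau_u$, where
\[
\tau_u\mat abcd=\mat a{ub}{u^{-1}c}d;
\]
\item[(3)] if $\gamma=\mat abcd\in SL_2(\Z)$ and $d$ is coprime to $N$, then
\[
\sigma_d(\rho(\gamma))=T^bS^{-1}T^{-c}\sigma_d(S),
\]
and $\gamma\in\mathcal K$ if and only if $\sigma_d(S)T^b=T^cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
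Ad (1): Let $q$ be a maximal prime power dividing $N$. Let $e\in R$ be the idempotent which is $1$ modulo $q$ and $0$ modulo $N/q$, and let $f=1-e$. For $a\in\Z/q$ and $u\in(\Z/q)^\times$ put
\[
x_q(a)=x(ea),\qquad y_q(a)=y(ea),\qquad h_q(u)=G_{eu+f}^{-1}.
\]
We check the hypotheses of Lemma~\ref{bruhat}. Condition (a) follows from Th.~\ref{galois}. Put $w=x(e)y(-e)x(e)$ and $w'=x(f)y(-f)x(f)$. By Cor.~\ref{split}, $S^{-1}=ww'$, and $w'$ commutes with $x(e)$ and $y(e)$. So (b) follows from \eqref{swap}. Equation \eqref{w} for the unit $eu+f$ reads
\[
x_q(u)\,y_q(-u^{-1})\,x_q(u)\,w'=h_q(u)\,ww',
\]
which is (c).

We obtain a representation of $SL_2(\Z/q)$ for each $q$, and by Cor.~\ref{split} their images commute. Their product is a representation $D$ of $SL_2(R)=\prod_qSL_2(\Z/q)$ which sends $\mat1101$ to $x(1)$ and $\mat1011$ to $y(1)$. These two matrices generate $SL_2(\Z)$, so $\rho$ factors through $D$.

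An element of $\Gamma_1(N)$ with upper right entry $b$ is therefore sent to $T^b$. So it lies in $\mathcal K$ exactly when it lies in $\Gamma(N)$. If $\Gamma(M)\subset\mathcal K$, then $T^M=1$ and $N\mid M$, so the level is $N$.

Ad (2): Both sides are representations of $SL_2(R)$. They agree on $\mat1101$ because $\sigma_u(T)=T^u$, and on $\mat1011$ by Th.~\ref{galois}.

Ad (3): With $s=\mat0{-1}10$ and $ad=1+bc$, we have in $SL_2(R)$
\[
\tau_d(\gamma)=\mat1b01\mat10c1\mat{d^{-1}}00d=\mat1b01\,s^{-1}\mat1{-c}01\,\tau_d(s).
\]
Applying $D$ and using (2) gives the formula. Its right side is the identity exactly when $\sigma_d(S)T^b=T^cS$.
\end{proof}

\begin{remark}
The net entered the proofs of Th.~\ref{galois} and Th.~\ref{main} only through its ribbon category and the facts {\bf A}--{\bf C}. No step used positivity, and $S^2$ may be replaced by its negative. The same proofs therefore apply to every linear lift of the projective modular representation of any modular category over an algebraically closed field of characteristic zero, which is the setting of Th.~II of \cite{DLN}.
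\end{remark}

\end{document}
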